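\documentclass[12pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\card}{{\rm card}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\od}{\overline{d}}
\newcommand{\dens}[1]{\overline{\rm dens}\left(#1\right)}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Quasicrystals and almost periodicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gou\'er\'e proved that a uniformly discrete subset of $\R^n$ with a unique autocorrelation has purely atomic diffraction exactly when it is almost periodic for a pseudo-metric of Besicovitch type.
We give a short, self-contained proof of his theorem, with all its equivalent conditions.
It consists of a count of pairs of points, the pigeonhole principle and one mean square computation.
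No result on almost periodic functions or measures is used.
\end{abstract}

\section*{Introduction}

A diffraction experiment records how often each vector occurs between two atoms of a solid.
When the atoms are arranged periodically, the picture is made of isolated bright spots.
The alloys found by Shechtman et al.\ \cite{SBGC} show such spots without being periodic, so one looks for the weaker property that is responsible for them.
Gou\'er\'e \cite{G} identified it: there must be a relatively dense set of translations which bring most of the atoms close to other atoms.

His proof goes through the theorem that a finite measure is purely atomic if and only if its Fourier transform is Bohr almost periodic (see \cite{Eberlein}, and \cite{GA} for unbounded measures).
Lenz, Spindeler and Strungaru \cite{LSS} later treated all translation bounded measures on $\sigma$-compact locally compact Abelian groups.
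They characterize pure point diffraction by mean almost periodicity, using Besicovitch seminorms and a unitary representation, and then show that for Delone sets this notion agrees with Gou\'er\'e's.

The proof below needs none of these intermediate notions.
We never compare a function with its translates, in the uniform norm or in the mean.
We only compare the values of a smoothed autocorrelation with its value at the origin.
Counting pairs ties these values to the geometry of the set, and an elementary lemma ties them to the atoms of the diffraction measure.

Section~\ref{s.1} defines the pseudo-metric.
Section~\ref{s.2} contains the lemma on atoms.
In Section~\ref{s.3}, we count the pairs and prove the theorem.
The results of \cite{G} on point processes and model sets are not considered here.

\section{Uniformly discrete sets}
\label{s.1}

We write $B_R$ for the closed ball of $\R^n$ with center $0$ and radius $R$, and $|B_R|$ for its volume.
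A set $P\subset\R^n$ is relatively dense if, for some $M$, it meets $t+B_M$ for every $t$.
The upper density of a locally finite set $X$ is
$$
\dens{X}=\limsup_{L\to\infty}\frac{\card(X\cap B_L)}{|B_L|}.
$$
It is subadditive. It is also translation invariant, since $|B_{L+c}|/|B_L|\to1$ for every fixed real $c$.

Fix $r>0$, and let $U_r$ be the family of subsets of $\R^n$ whose distinct points are at distance at least $r$.
For $S,S'\in U_r$ and $a>0$ we put, as in \cite{G},
$$
\widetilde{\Delta}_a(S,S')=\{x\in S:(x+B_a)\cap S'=\emptyset\},
\qquad
\Delta_a(S,S')=\widetilde{\Delta}_a(S,S')\cup\widetilde{\Delta}_a(S',S),
$$
$$
\od(S,S')=\min\Big\{r/2,\ \inf\big\{a>0:\dens{\Delta_a(S,S')}\leq a\big\}\Big\}.
$$
Once $S$ is fixed, we abbreviate
$$
u_a(t)=\dens{\widetilde{\Delta}_a(S,S-t)}.
$$
This is the upper density of the points $x\in S$ for which $x+t+B_a$ contains no point of $S$.
It is nonincreasing in $a$.
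Since $\widetilde{\Delta}_a(S-t,S)$ is a translate of $\widetilde{\Delta}_a(S,S+t)$, we have
\begin{equation}\label{sym}
u_a(t)\leq\dens{\Delta_a(S,S-t)}\leq u_a(t)+u_a(-t).
\end{equation}

\section{Almost periodicity}
\label{s.2}

A set $S$ is almost periodic in $(U_r,\od)$ if $\{t:\od(S,S-t)\leq\epsilon\}$ is relatively dense for each $\epsilon>0$.
The next lemma is what relates relatively dense sets to atoms.
Our convention for the Fourier transform is $\widehat{\sigma}(t)=\int e^{-2\pi i t\cdot\xi}\,d\sigma(\xi)$.

\begin{lemma}\label{atoms}
Let $\nu$ be a finite positive measure on $\R^n$, and let $g(t)=\int\cos(2\pi t\cdot\xi)\,d\nu(\xi)$.
\begin{enumerate}
\item[(i)] If $\nu$ is purely atomic, then $\{t:g(t)\geq g(0)-\epsilon\}$ is relatively dense for each $\epsilon>0$.
\item[(ii)] If $g\geq c$ on $P+B_b$, where $P$ is relatively dense and $b>0$, then the atoms of $\nu$ have total mass at least $c$.
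\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a finite set $F$ with $\nu(\R^n\setminus F)\leq\epsilon/4$, and $\delta\in\,]0,1/2[$ with $(1-\cos2\pi\delta)\,\nu(F)\leq\epsilon/2$.
Partition $\R/\Z$ into finitely many arcs of length at most $\delta$.
Call $s$ and $t$ equivalent if, for each $\xi\in F$, the numbers $s\cdot\xi$ and $t\cdot\xi$ fall in the same arc.
There are finitely many classes, so some ball $B_M$ meets them all.
Given $t$, take $s\in B_M$ equivalent to $t$.
Then $t-s\in t+B_M$ and
$$
g(0)-g(t-s)\leq(1-\cos2\pi\delta)\,\nu(F)+2\nu(\R^n\setminus F)\leq\epsilon.
$$

(ii) Let $\alpha$ be the total mass of the atoms and $\sigma$ the non-atomic part of $\nu$, so that $g\leq\alpha+|\widehat{\sigma}|$.
Suppose that $c>\alpha$. Then $|\widehat{\sigma}|\geq c-\alpha$ on $P+B_b$.
Choose $\ell$ so large that every cube of side $\ell$ contains a ball $p+B_b$ with $p\in P$.
Cutting $Q_k=[0,k\ell]^n$ into $k^n$ such cubes, we get
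$$
0<(c-\alpha)^2\,\frac{|B_b|}{\ell^n}
\leq\frac{1}{|Q_k|}\int_{Q_k}|\widehat{\sigma}(t)|^2\,dt
=\iint\left(\frac{1}{|Q_k|}\int_{Q_k}e^{-2\pi i t\cdot(\xi-\eta)}\,dt\right)d\sigma(\xi)\,d\sigma(\eta).
$$
The inner average has modulus at most $1$ and tends to $0$ as $k\to\infty$ whenever $\xi\neq\eta$.
The diagonal $\xi=\eta$ is negligible for $\sigma\otimes\sigma$, because $\sigma$ has no atom.
By dominated convergence the right-hand side tends to $0$, a contradiction.
\end{proof}

Both ingredients are classical.
Part (i) is Dirichlet's pigeonhole argument, as used in Bohr's theory \cite{Bohr}, and the computation in (ii) is Wiener's \cite{Wiener}.
Together they replace Theorems~2.1 and~2.2 of \cite{G}.

\section{Diffraction}
\label{s.3}

\subsection{Generalities}

We use the framework of Hof \cite{Hof}.
Let $S\in U_r$. We assume that the measures
$$
\gamma_L=\frac{1}{|B_L|}\sum_{x,y\in S\cap B_L}\delta_{y-x}
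$$
converge vaguely as $L\to\infty$. Their limit $\gamma$ is called the unique autocorrelation of $S$.
It is positive definite, so by the Bochner--Schwartz theorem it is tempered and its Fourier transform $\widehat{\gamma}$ is a positive tempered measure.
This is the diffraction measure of $S$.

On the open ball of radius $r$ about $0$, the measure $\gamma_L$ reduces to a mass $\card(S\cap B_L)/|B_L|$ at the origin.
Hence $\gamma$ equals $\rho\,\delta_0$ on this ball, where
\begin{equation}\label{density}
\rho=\gamma(\{0\})=\lim_{L\to\infty}\frac{\card(S\cap B_L)}{|B_L|}.
\end{equation}

For $0<a<r/2$, choose a smooth even function $\psi\geq0$, supported in $B_{a/2}$, with $\int\psi^2=1$.
Set
$$
\varphi_a(x)=e^{-\pi|x|^2}\,(\psi*\psi)(x).
$$
This function is smooth and even, $\varphi_a(0)=1$, and $0\leq\varphi_a\leq1_{B_a}$ by the Cauchy--Schwarz inequality.
Its Fourier transform is a Schwartz function, and it is everywhere positive, being the convolution of a Gaussian with $(\widehat{\psi})^2\geq0$.
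Therefore $\nu_a=\widehat{\varphi_a}\,\widehat{\gamma}$ is a finite positive measure, which is purely atomic if and only if $\widehat{\gamma}$ is.

The Fourier transform of $\xi\mapsto e^{2\pi it\cdot\xi}\,\widehat{\varphi_a}(\xi)$ is $z\mapsto\varphi_a(z-t)$.
Applying the definition of $\widehat{\gamma}$ and taking real parts, we obtain
\begin{equation}\label{smooth}
g_a(t):=\int\varphi_a(z-t)\,d\gamma(z)=\int\cos(2\pi t\cdot\xi)\,d\nu_a(\xi).
\end{equation}
In particular $g_a$ is even, and $g_a(0)=\nu_a(\R^n)=\rho$.

\begin{lemma}\label{count}
For $0<a<r/2$ and $t\in\R^n$,
$$
g_a(t)\leq\rho-u_a(t)\leq\gamma(t+B_a).
$$
\end{lemma}

\begin{proof}
Let $E=S\setminus\widetilde{\Delta}_a(S,S-t)$.
For $x\in S$, the ball $x+t+B_a$ has diameter less than $r$.
So it contains exactly one point of $S$ if $x\in E$, and none otherwise.
It also lies in $B_L$ as soon as $x\in B_{L-|t|-a}$.
Counting the pairs in the definition of $\gamma_L$ gives
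$$
\card(E\cap B_{L-|t|-a})\leq|B_L|\,\gamma_L(t+B_a)\leq\card(E\cap B_L).
$$
After division by $|B_L|$, the two outer terms have the same lower limit, which is $\rho-u_a(t)$ by (\ref{density}).
Thus
$$
\liminf_{L\to\infty}\gamma_L(t+B_a)=\rho-u_a(t).
$$
By vague convergence, this lower limit is at least $g_a(t)$ because $\varphi_a\leq1_{B_a}$, and at most $\gamma(t+B_a)$ because $t+B_a$ is compact.
\end{proof}

The lemma allows an error $a$ in the positions of the points.
Its model is the exact relation between $\gamma(\{0\})-\gamma(\{t\})$ and the density of the symmetric difference of $S$ and $S-t$ when $S-S$ is uniformly discrete; compare \cite{BM} and \cite[Corollary~3.5]{G}.
The use of a smoothing function with positive Fourier transform comes from \cite[Theorem~2.2]{G}.

\subsection{Patterson sets}

A set $S$ as above is called a Patterson set when $\widehat{\gamma}$ is purely atomic.
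The name is due to Lagarias \cite{Lagarias}. As in \cite{G}, we do not ask that $S$ be relatively dense.

\begin{theorem}[{Gou\'er\'e \cite[Theorem~3.3]{G}}]\label{main}
Suppose that $S\in U_r$ has a unique autocorrelation $\gamma$.
Then each of the five properties below implies the others.
\begin{enumerate}
\item $S$ is a Patterson set.
\item The measure $\widehat{\gamma}$ is purely atomic.
\item The set $\{t\in\R^n:\gamma(t+B_R)\geq\gamma(\{0\})-\epsilon\}$ is relatively dense for all $R,\epsilon>0$.
\item $S$ is almost periodic in $(U_r,\od)$.
\item The set $\big\{t\in\R^n:\dens{\widetilde{\Delta}_\epsilon(S,S-t)}\leq\epsilon\big\}$ is relatively dense for all $\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Properties 1 and 2 are the same by definition.

\medskip\noindent
$2\Rightarrow4$.
Let $0<a<r/2$.
The measure $\nu_a$ is purely atomic, so by Lemma~\ref{atoms}(i) we have $g_a(t)\geq\rho-a/2$ for a relatively dense set of $t$.
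For these $t$, inequality (\ref{sym}), Lemma~\ref{count} and the evenness of $g_a$ give
$$
\dens{\Delta_a(S,S-t)}\leq u_a(t)+u_a(-t)\leq2\big(\rho-g_a(t)\big)\leq a.
$$
Hence $\od(S,S-t)\leq a$, and $a$ can be taken arbitrarily small.

\medskip\noindent
$4\Rightarrow5$.
Let $\epsilon>0$. We have $\od(S,S-t)<\min\{\epsilon,r/2\}$ for a relatively dense set of $t$.
For each such $t$ there is $a<\epsilon$ with $\dens{\Delta_a(S,S-t)}\leq a$.
By (\ref{sym}), $u_\epsilon(t)\leq u_a(t)\leq a<\epsilon$.

\medskip\noindent
$5\Rightarrow3$.
Take $0<a<\min\{R,\epsilon,r/2\}$.
We have $u_a(t)\leq a$ for a relatively dense set of $t$.
For these $t$, Lemma~\ref{count} gives $\gamma(t+B_R)\geq\rho-a\geq\rho-\epsilon$.

\medskip\noindent
$3\Rightarrow2$.
Fix $a=r/3$ and let $0<\epsilon<1$.
Choose $b>0$ such that $\varphi_a\geq1-\epsilon$ on $B_{2b}$.
The set $P=\{p:\gamma(p+B_b)\geq\rho-\epsilon\}$ is relatively dense.
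If $p\in P$ and $t\in p+B_b$, then $\varphi_a(z-t)\geq1-\epsilon$ for all $z\in p+B_b$, so (\ref{smooth}) gives
$$
g_a(t)\geq(1-\epsilon)\,\gamma(p+B_b)\geq(1-\epsilon)(\rho-\epsilon).
$$
By Lemma~\ref{atoms}(ii), the atoms of $\nu_a$ have total mass at least $(1-\epsilon)(\rho-\epsilon)$.
Letting $\epsilon\to0$, we see that they carry the whole mass $\rho$ of $\nu_a$.
So $\nu_a$ is purely atomic, and so is $\widehat{\gamma}$.
\end{proof}

Earlier criteria of this kind involve exact coincidences of points.
Solomyak \cite{Solomyak} gave a sufficient condition for uniquely ergodic Delone sets.
Baake and Moody \cite{BM} gave a condition on the numbers $\gamma(\{t\})$, which is necessary and sufficient when $S-S$ is uniformly discrete.
For the extension of Theorem~\ref{main} to translation bounded measures, which we do not reprove, see \cite{LSS}.

\end{document}
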